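\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Cluster-exponent of multifractal turbulent signals and the Gaussian paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moments of the density of zero-crossing points are found, up to constant factors and uniformly in the Reynolds number, for random cascade signals with a general multiplier distribution and a fluctuating viscous cut-off. The cluster-exponent is $\alpha_n=\zeta_{1+x}-\zeta_{1+2x}/2$, where $\zeta_q$ are the structure function exponents and $x+\zeta_{1+x}=1$. It splits into a Gaussian part, fixed by the energy spectrum, and a remainder that is positive for every intermittent cascade. The cluster-exponent and the intermittency exponent obey the sharp bounds $1/6<\alpha_n\le 1/6+2\alpha_\varepsilon/3$. The Gaussian paradox does not occur for these signals.
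\end{abstract}

\maketitle

Zero-crossing points of a turbulent velocity signal form clusters \cite{spn,sb}. Bershadskii \cite{b} connected this phenomenon with intermittency of the dissipation through the relation $\alpha_\varepsilon=\alpha_n-\alpha_m$ between the intermittency, cluster and tail exponents. Simulations indicated that $\alpha_n$ is fixed by the energy spectrum. The spectrum would then control the Reynolds number dependence of intermittency, which he called the Gaussian paradox. The relation rests on a heuristic factorization and on fits, and no formula for $\alpha_n$ was obtained.

For Gaussian signals, the variance of the number of crossings is known as an exact integral \cite{rmhm} and asymptotically for long intervals \cite{abf}. Normalized crossings of smoothed Gaussian signals converge to the local time \cite{aw}. Heisel \cite{h} simulated signals with independent power-law intervals between crossings, and related the second moment of the crossing density to the dimension of the zero set. Jin \cite{j} studied dimensions of level sets of cascade functions without a cut-off. We know of no calculation of the crossing moments for an intermittent signal with a viscous cut-off. In this paper we carry it out for the random wavelet cascade and obtain the resulting relation between clustering and intermittency. The results are theorems about this class of signals, proved in the Appendix. They are not derived from the Navier--Stokes equations.\\

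Take the integral scale and the large-scale velocity as units, and let $R>1$ be the Reynolds number. For a window of length $\tau$, let $N_\tau=\tau n_\tau$ be the number of zeros of $u(t)$, $\varepsilon_\tau$ the average of $\varepsilon=u'^2/R$, and $M_\tau$ the maximum of $u^2$. The inertial-range exponents are defined by
\begin{equation}
\begin{gathered}
\Var n_\tau\asymp\av{n}^2\tau^{-2\alpha_n},\\
\Var\varepsilon_\tau\asymp\tau^{-2\alpha_\varepsilon},\qquad
\Var M_\tau\asymp\tau^{2\alpha_m}.
\end{gathered}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $\tau$ and $R$.

The signal is a cascade of the kind introduced in Refs.~\cite{benzi,juneja,abm}. Let $W>0$ be a random multiplier with finite moments of all positive orders, and put
\begin{equation}
\zeta_q=-\log_2\av{W^q}.
\end{equation}
This function is concave, and strictly concave unless $W$ is constant. Consider the dyadic intervals $I$ of length $|I|\le1$. Unit intervals have amplitude $a_I=1$. A half $I$ of an interval $I^+$ has amplitude $a_I=W_Ia_{I^+}$, where the $W_I$ are independent copies of $W$. Define
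\begin{equation}
R_I=R\,a_I^{\theta}\,|I|,\qquad 0\le\theta\le1 .
\end{equation}
An interval is \emph{present} if $R_K>1$ for all its strict ancestors $K$. A present interval is \emph{active} if $R_I>1$, and \emph{terminal} otherwise. For $\theta=1$ the cascade stops where the local Reynolds number falls to one, which is the viscous cut-off of Paladin and Vulpiani \cite{pv}. For $\theta=0$ it stops at a fixed scale.

Let $\Lambda_I$ be the symmetric tent of unit height on $I$. Set
\begin{equation}
V(t)=G(t)+\sum_{I\ \rm present}a_I\xi_I\Lambda_I(t),
\end{equation}
where $G(t)$ linearly interpolates values $G_k$ at the integers. The $G_k$ and $\xi_I$ are standard Gaussian variables, independent of each other and of the multipliers. The stationary signal is $u(t)=V(t+t_0)$, with an independent shift $t_0$ uniform on $[0,1)$.

To treat the moment of real order $p>1$ we assume
\begin{equation}\label{H}
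\zeta_1<1,\qquad \zeta_{q_*}>\max(1,\zeta_{p+1})
\end{equation}
for some $q_*>p+1$. Then the $\zeta_q$, $1\le q\le q_*$, are the structure function exponents of $u$, and the corresponding spectral exponent is $\beta=1+\zeta_2$. There is a unique $x\in(0,1)$ with
\begin{equation}\label{x}
x+\zeta_{1+\theta x}=1 .
\end{equation}
For $\theta=1$ this is Nelkin's equation for the mean absolute velocity gradient \cite{n}.

\emph{Result I.} Under \eqref{H}, for all $R>1$ and $0<\tau\le1$, one has $\av{n}\asymp R^x$ and
\begin{gather}
\frac{\av{n_\tau^p}}{\av{n}^p}\asymp(\av{n}\tau)^{1-p}+\tau^{-\chi_p},\label{main}\\
\chi_p=p\,\zeta_{1+\theta x}-\zeta_{1+p\theta x}.\label{chi}
\end{gather}

From now on let \eqref{H} hold for $p=2$. Concavity and \eqref{x} give $\zeta_1\le\chi_2<1$. The left side of \eqref{main} therefore exceeds 2 when $\tau$ is below a constant $\tau_0$, and there the variance is comparable to the second moment. The second term of \eqref{main} dominates for $\tau>\tau_*=R^{-x/(1-\chi_2)}$. Hence on $\tau_*\le\tau\le\tau_0$ the cluster-exponent is
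\begin{equation}\label{an}
\alpha_n=\zeta_{1+\theta x}-\tfrac12\zeta_{1+2\theta x}.
\end{equation}
Below $\tau_*$ the exponent is $1/2$, as for isolated points.

A constant multiplier gives a signal that is Gaussian apart from the shift $t_0$. In this case $\alpha_n=(\beta-1)/4$, as the local time approximation \cite{aw} suggests. For the Kolmogorov spectrum this is $1/6$. In general
\begin{equation}\label{split}
\alpha_n=\frac{\beta-1}{4}+\Delta,\qquad
\Delta\ge\frac{2\zeta_1-\zeta_2}{4}\ge0,
\end{equation}
and $\Delta=0$ only for constant $W$.

Thus the spectrum does not determine the cluster-exponent. For $\theta=0$ the covariance of $u$ depends on $W$ only through $\av{W^2}$. An intermittent cascade and a Gaussian one then have \emph{identical} spectra at every $R$, while their cluster-exponents are $\zeta_1/2$ and $\zeta_2/4$.

The type of cut-off also matters. For $\theta=0$, Eq.~\eqref{chi} gives $\chi_p=(p-1)\zeta_1$, so the crossing density is monofractal even when the signal is multifractal. For $\theta=1$ and nonconstant $W$, $\chi_p$ is strictly convex, and the crossing density is multifractal.

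\emph{Result II.} Let $\theta=1$, $\zeta_3=1$ and $\zeta_6=2-\mu$ with $0<\mu<1$. These conditions imply \eqref{H} for $p=2$. Then $\av{\varepsilon}\asymp1$, $\alpha_\varepsilon=\mu/2$, $\alpha_m=0$, and
\begin{equation}\label{bounds}
\frac16<\alpha_n\le\frac16+\frac23\,\alpha_\varepsilon .
\end{equation}
For each $\mu$, both bounds are approached by suitable multipliers.

The equality $\alpha_\varepsilon=\mu/2$ is the usual multifractal relation \cite{f}, which we verify for this signal. Since $\alpha_m=0$, the splitting of Ref.~\cite{b} would require $\alpha_\varepsilon=\alpha_n$. By \eqref{bounds} this fails for every cascade with $\mu\le1/3$. The sharpness of \eqref{bounds} shows, moreover, that no formula valid for all multipliers can express $\alpha_n$ through $\alpha_\varepsilon$ and $\alpha_m$.

An equality does hold within a given family. For log-normal multipliers, $\zeta_q=q/3+\mu q(3-q)/18$, Eqs.~\eqref{x} and \eqref{an} give
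\begin{equation}
\begin{gathered}
\alpha_n=\frac16+\frac{1+x^2}{9}\,\alpha_\varepsilon,\qquad
\Delta=\frac{1+2x^2}{18}\,\alpha_\varepsilon,\\
x=\frac{24+\mu-3\sqrt{64+\mu^2}}{2\mu}.
\end{gathered}
\end{equation}
At $\mu=0.25$ one finds $\alpha_n\simeq0.184$, against $0.174$ for the Gaussian cascade with the same $\beta$. The She--L\'ev\^eque exponents \cite{sl} give $\alpha_n\simeq0.185$. Intermittency thus enters through a difference of only about $0.01$. This would explain why Gaussian simulations reproduce the measured clustering so well.

The measurements in Ref.~\cite{b} were fitted by $\alpha_n\simeq0.1+1.5/\ln Re_\lambda$, which gives $0.25$ to $0.38$ over the range of the data. By \eqref{main}, the exponent read from the log-log chord between $\tau_*$ and $\tau_0$ is $\alpha_n+O(1/\ln R)$. A fit that includes the dissipation range also mixes in the exponent $1/2$. Logarithmic corrections are therefore compatible with our result, although we do not determine their coefficient. The extrapolated limit $0.1$ is excluded for all the cascades of Result II.

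A version of the lower bound needs no model. Let $n_\tau(\ell)$ be the density of crossings of the level $\ell$ by any stationary smooth signal. Then $\int n_\tau(\ell)d\ell$ is the window average of $|u'|$, and $n_\tau(\ell)$ vanishes outside the range of $u$ in the window, whose length is $\osc_\tau u$. The Cauchy--Schwarz inequality gives
\begin{equation}
\int\av{n_\tau(\ell)^2}\,d\ell\ \ge\ \frac{\av{|u'|}^2}{\av{\osc_\tau u}} .
\end{equation}
So if $\av{\osc_\tau u}\le C\tau^{\zeta_1}$ uniformly in $R$, the cluster-exponent of the level-integrated second moment is at least $\zeta_1/2$. Ref.~\cite{cps} makes a related use of the co-area formula.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\emph{1. Preliminaries.} Positive constants $C,c$ may depend on the law of $W$, on $\theta$ and on the moment orders. They never depend on $R$ or on the intervals. We work with $V$ on $\Omega=[0,1)$. Write $N_I$ for the number of zeros in $I$, and $I0$, $I1$ for the halves of $I$. The symbol $\av{\cdot}_I$ is the average over $\xi_K$ $(K\subseteq I)$ and $W_K$ $(K\subsetneq I)$, with all other variables frozen.

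By \eqref{H} and concavity, $\zeta_q$ is strictly increasing on $[0,p+1]$ and positive on $(0,q_*]$. Hence
\[
\kappa(s)=s+\zeta_{1+\theta s}
\]
is concave and strictly increasing on $[0,p]$, with $\kappa(0)<1<\kappa(1)$. This gives the unique root of $\kappa(x)=1$. Also $\chi_p=p-\kappa(px)$. For $J\subseteq I$,
\begin{equation}\label{mom}
\begin{aligned}
\av{a_JR_J^s}_I&=a_IR_I^s\,(|J|/|I|)^{\kappa(s)},\\
\av{R_J^s}_I&=R_I^s\,(|J|/|I|)^{s+\zeta_{\theta s}}.
\end{aligned}
\end{equation}
The second line with $s=p$ shows that the mean number of active intervals in $\Omega$ is finite. So the terminal intervals form a finite partition of $\Omega$. Almost surely $V$ has no zero at a dyadic point. Since $V$ is linear on each half of a terminal interval, such an interval contains at most two zeros.

Let $v_I=\sum a_K\xi_K\Lambda_K$, summed over present $K\subseteq I$. Tents of one generation have disjoint supports, so
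\begin{equation}\label{sup}
\av{\sup|v_I|^{q_*}}_I^{1/q_*}\le Ca_I\sum_{k\ge0}2^{k(1-\zeta_{q_*})/q_*}\le Ca_I .
\end{equation}

For $1\le q\le q_*$, Minkowski's inequality bounds the $L^q$ norm of $u(\tau)-u(0)$ by
\[
C\sum_{k\ge0}2^{-k\zeta_q/q}\min(1,2^k\tau)\le C\tau^{\zeta_q/q}.
\]
Given the multipliers and $t_0$, this increment is centered Gaussian. The single tent of length in $(\tau/2,\tau]$ that contains $t_0$ then gives the reverse bound as $R\to\infty$. This identifies $\zeta_q$ as the structure function exponents.

A window of length $\tau\le1$ is covered by two dyadic intervals shorter than $2\tau$, and contains one longer than $\tau/4$. Result I therefore follows from
\begin{equation}\label{goal}
\av{N_\Omega}\asymp R^x,\quad
\av{N_I^p}\asymp R^x|I|+R^{px}|I|^{\kappa(px)} .
\end{equation}
We shall use Banach's formula \cite{ban}: for piecewise $C^1$ functions $f$ and $\varphi\ge0$,
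\begin{equation}\label{ban}
\int\#\{t\in J:f(t)=\ell\}\,\varphi(\ell)\,d\ell=\int_J\varphi(f)|f'|\,dt .
\end{equation}

\emph{2. Sums over the cascade.} We need two cases:

(i) $b_K=a_K$, $s=x$, $h=(p-1)x$;

(ii) under the conditions of Result II, $b_K=a_K^2/|K|$, $s=h=1$.

In both cases $m_K=b_KR_K^s$ satisfies
\begin{align*}
\av{m_J}_I&=m_I|J|/|I|,\\
\av{m_JR_J^h}_I&=m_IR_I^h(|J|/|I|)^{1+c},
\end{align*}
with $c=\kappa(px)-1$ in (i) and $c=\zeta_4$ in (ii). We claim that
\begin{align}
\Big\langle\sum_{L\subseteq I\ \rm terminal}m_L\Big\rangle_I&=m_I\quad(I\ \text{present}),\label{stop}\\
\Big\langle\sum_{K\subseteq I\ \rm present}b_K\Big\rangle_I&\asymp m_I\quad(I\ \text{active}).\label{sum}
\end{align}

Fix a chain of successive halves $I=I_0\supset I_1\supset\cdots$. Following Kahane and Peyri\`ere \cite{kp}, weight the law of each $W_{I_k}$ by $2m_{I_k}/m_{I_{k-1}}$, and call the new probability $Q$. Under $Q$, $\ln R_{I_k}$ is a random walk with $E_Q(R_{I_k}/R_I)^h=2^{-ck}$. So the first index $T$ with $R_{I_T}\le1$ is finite. All chains have the same law, and the left side of \eqref{stop} equals $m_IQ(T<\infty)=m_I$.

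By the strong Markov property, the mean number of visits of the walk to any unit interval is at most
\[
\sum_kQ(R_{I_k}/R_I\ge e^{-1})\le e^h\sum_k2^{-ck}\le C .
\]
The sum of $b_K$ over active $K\subseteq I$ thus has mean
\[
m_IE_Q\sum_{k<T}R_{I_k}^{-s}\le Cm_I\sum_{j\ge0}e^{-sj}\le Cm_I .
\]
Every present $K\subsetneq I$ is a half of an active interval $K^+$, and $\av{b_K}_{K^+}=Cb_{K^+}$. This proves the upper bound in \eqref{sum}. The lower bound follows from \eqref{stop}, since $b_L\ge m_L$ for terminal $L$.

Until step 7 we use case (i). For $J\subseteq I$ put
\begin{gather*}
D_{J,I}=\sum_{J\subseteq K\subseteq I}a_K\frac{|J|}{|K|},\\
S_{J,I}=\sum_{K\subseteq I\ \rm present}a_K\frac{|K\cap J|}{|K|}.
\end{gather*}
For $0\le s\le p$, the term $K$ of $\av{R_J^sD_{J,I}}_I$ is
\[
a_IR_I^s(|K|/|I|)^{\kappa(s)}(|J|/|K|)^{1+s+\zeta_{\theta s}} .
\]
Concavity gives $1+s+\zeta_{\theta s}-\kappa(s)\ge1-\zeta_1>0$. Summing the geometric series,
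\begin{equation}\label{D}
\av{R_J^sD_{J,I}}_I\le Ca_IR_I^s(|J|/|I|)^{\kappa(s)} .
\end{equation}
If $J$ is active, \eqref{sum} gives $\av{S_{J,I}}_J\le CR_J^xD_{J,I}$. For $1<r\le p$ define
\[
g_J=R_J^{(r-1)x}\,\mathbf 1\{J\text{ active}\}.
\]
Then
\begin{equation}\label{S}
\av{g_JS_{J,I}}_I\le Ca_IR_I^{rx}(|J|/|I|)^{\kappa(rx)} .
\end{equation}

\emph{3. Mean number of zeros.} On $\Omega$ write $V=\Gamma+w$, where
\[
\Gamma=\tfrac12(G_0+G_1),\qquad w=(G_1-G_0)(t-\tfrac12)+v_\Omega .
\]
The variable $\Gamma$ is Gaussian with variance $1/2$ and density $\varphi_\Gamma$. It is independent of $w$ and of the set $\mathcal W$ of all multipliers. By \eqref{ban},
\begin{equation}\label{one}
\av{N_J|\mathcal W}=\int_J\av{\varphi_\Gamma(w)|w'|\,|\mathcal W}\,dt\le CS_{J,\Omega}.
\end{equation}
The mean of $S_{J,\Omega}$ is $|J|\av{S_{\Omega,\Omega}}$, because all chains have the same law. So \eqref{sum} gives
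\begin{equation}\label{mean}
\av{N_J}\le CR^x|J| .
\end{equation}

Given $\mathcal W$, the pair $(V(t),V'(t))$ is centered Gaussian. The integrand in \eqref{one} equals $\sqrt{\Var(V'|V)}/(\pi\sigma)$, where $\sigma^2=\frac12+\Var w$. Moreover
\[
\Var(V'|V)\ge\Var w'\,\Big(1-\frac{\Var w}{\sigma^2}\Big)=\frac{\Var w'}{2\sigma^2}.
\]
On a terminal interval $L$ we have $\Var w'\ge4a_L^2/|L|^2$ and $\sigma^2\le2A_L$, where $A_L=\sum_{K\supseteq L}a_K^2$. Since $a_L\ge m_L$,
\begin{equation}\label{leaf}
\av{N_L|\mathcal W}\ge c\,m_L/A_L .
\end{equation}

\emph{4. Conditional moments.} We show that for present $I$ and $0<r\le p$,
\begin{equation}\label{cond}
\av{N_I^r}_I\le C(1+R_I^{rx}),
\end{equation}
uniformly in the frozen variables. The case $r<1$ follows from $r=1$ by Jensen's inequality. We prove $r=1$ directly, and deduce each $r>1$ from $r-1$.

First we derive a recursion. Let $r>1$ and $\gamma>0$, and let $z$ be a zero in a dyadic interval $B$. For each active $J$ with $z\in J\subseteq B$, let $J'$ be the half of $J$ not containing $z$. These halves and the terminal interval of $z$ cover $B$, so $N_B\le2+\sum N_{J'}$. There is at most one $J$ of each length, and hence
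\[
N_B^{r-1}\le C+C\sum_{J\ni z}(|B|/|J|)^\gamma N_{J'}^{r-1}.
\]
Sum this over $z$. The interval $J$ contributes $N_{J0}N_{J1}^{r-1}+N_{J1}N_{J0}^{r-1}$. The count $N_{J0}$ depends neither on $W_{J1}$ nor on the variables averaged in $\av{\cdot}_{J1}$. Averaging over these, and using \eqref{cond} of order $r-1$, replaces $N_{J1}^{r-1}$ by at most $Cg_J$. The other term is symmetric. Therefore
\begin{equation}\label{rec}
\av{N_B^r}\le C\av{N_B}+C\sum_{J\subseteq B}\Big(\frac{|B|}{|J|}\Big)^{\gamma}\av{g_JN_J}.
\end{equation}
The same holds for $\av{\cdot}_P$ with any $P\supseteq B$.

Now let $P$ be active and let $B$ be its second or third quarter. On $B$ the tent $\Lambda_P$ is affine and lies between $1/2$ and 1. There
\[
\frac{V}{a_P\Lambda_P}=\xi_P+F+y,\qquad y=\frac{v_B}{a_P\Lambda_P},
\]
where $F$ and $y$ do not involve $\xi_P$. The function $F$ is a ratio of two affine functions and so is monotone. Let $\varphi$ be the standard Gaussian density. By \eqref{ban}, for $J\subseteq B$ the average of $N_J$ over $\xi_P$ is at most
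\[
\rho(J)+\int_J|y'|\,dt,\qquad \rho(J)=\int_J\varphi(F+y)|F'|\,dt .
\]
Monotonicity of $F$ gives
\[
\rho(B)\le\int\max_{|e|\le\sup|y|}\varphi(\ell+e)\,d\ell\le1+\sup|y| .
\]
By \eqref{sup}, $\av{\rho(B)^{q_*}}_P\le C$. Differentiating $y$ gives
\[
|y'(t)|\le\frac6{a_P}\sum\frac{a_K|\xi_K|}{|K|},
\]
summed over present $K$ with $t\in K\subseteq B$. So the average of $\int_J|y'|\,dt$ over the $\xi_K$ is at most $CS_{J,P}/a_P$. Taking $J=B$ and using \eqref{sum}, we get $\av{N_B}_P\le CR_P^x$.

For $r>1$, sum over the intervals $J\subseteq B$ of length $2^{-k}|P|$. By \eqref{S},
\[
\sum_J\Big\langle g_J\int_J|y'|\,dt\Big\rangle_P\le CR_P^{rx}\,2^{-k(\kappa(rx)-1)} .
\]
Next, $\sum_Jg_J\rho(J)\le\rho(B)\max_Jg_J$, and \eqref{mom} gives
\[
\av{\max_JR_J^p}_P\le R_P^p\,2^{-k(p-1)}.
\]
Since $(r-1)x\,q_*/(q_*-1)<p$, H\"older's inequality yields
\[
\sum_J\av{g_J\rho(J)}_P\le CR_P^{(r-1)x}2^{-ck}.
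\]
Both bounds decay geometrically in $k$. With $\gamma$ small enough, \eqref{rec} gives
\begin{equation}\label{quarter}
\av{N_B^r}_P\le CR_P^{rx}.
\end{equation}

Finally, let $P_0=I$ and let $P_{k+1}$ be the left half of $P_k$. The left half of $I$ is covered by the second quarters of the active $P_k$ and by one terminal interval. The right half is covered symmetrically. For $r\ge1$, Minkowski's inequality, \eqref{quarter} and \eqref{mom} give
\[
\av{N_I^r}_I^{1/r}\le4+C\sum_k\av{R_{P_k}^{rx}}_I^{1/r}\le4+CR_I^x .
\]
This proves \eqref{cond}.

\emph{5. Upper bound.} Apply \eqref{rec} with $B=I$ and $r=p$. By \eqref{one} and \eqref{S},
\[
\av{g_JN_J}\le CR^{px}|J|^{\kappa(px)}.
\]
The sum over $J\subseteq I$ converges if $\gamma<\kappa(px)-1$. Together with \eqref{mean}, this gives the upper bounds in \eqref{goal}.

\emph{6. Lower bound.} For $s=x$ or $s=px$ put
\begin{gather*}
f=R_I^{s-x}\mathbf 1\{I\text{ present}\},\qquad Z'=\av{fm_I},\\
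Z=\av{a_IR_I^s}=R^s|I|^{\kappa(s)} .
\end{gather*}
Below, $L$ runs over the terminal intervals in $I$. By \eqref{stop}, $\av{f\sum_Lm_L}=Z'$. Let $\lambda=1-x$, so that $1+\theta s+\lambda\le p+1$. Using $A_L^{\lambda/2}\le\sum_{K\supseteq L}a_K^\lambda$ and \eqref{stop} again,
\begin{align*}
\Big\langle f\sum_Lm_LA_L^{\lambda/2}\Big\rangle\le{}&\sum_{K\supsetneq I}\av{a_IR_I^sa_K^\lambda}\\
&+\sum_{K\subseteq I}\av{R_I^{s-x}m_Ka_K^\lambda}.
\end{align*}
A term of the first sum equals $Z|K|^{c_1}$, with $c_1=\zeta_{1+\theta s+\lambda}-\zeta_{1+\theta s}>0$. A term of the second equals $Z|I|^{c_1}(|K|/|I|)^{1+c_2}$, with $c_2=\zeta_{1+\theta x+\lambda}-\zeta_{1+\theta x}>0$. The total is at most $CZ$. Now apply Jensen's inequality to the convex function $t^{-2/\lambda}$, with weights $fm_L$. With \eqref{leaf} this gives
\begin{equation}\label{low}
\av{fN_I}\ge cZ'(Z'/Z)^{2/\lambda}.
\end{equation}

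For $I=\Omega$ and $s=x$ we have $Z'=Z=R^x$. Hence $\av{n}=\av{N_\Omega}\ge cR^x$. All intervals of one length obey the same bound. Indeed, for $s=x$ and $I$ present, \eqref{low} applies with $Z'=R^x|I|\,Q(I\text{ present})$; and when $I$ lies strictly inside a terminal $L$, the proof of \eqref{leaf} gives $\av{N_I|\mathcal W}\ge c(|I|/|L|)m_L/A_L$. Thus in all cases
\[
\av{N_I}\ge c|I|\,E_Q\big[R^x/A_{L}\big]=c|I|\Big\langle\sum_{L\subseteq\Omega}\frac{m_L}{A_L}\Big\rangle,
\]
where $Q$ is taken along a chain from $\Omega$ through $I$, and $L$ in the middle expression is the terminal interval of that chain. The last average is at least $cR^x$, by the argument just given for $I=\Omega$. Since $N_I$ is an integer, $\av{N_I^p}\ge\av{N_I}\ge cR^x|I|$.

Now take $s=px$. We may assume $Z\ge2R^x|I|$, since otherwise the preceding bound suffices. If $I$ is not present, it lies strictly inside a terminal interval $L$. Since $R_L\le1$ and $\kappa(px)>1$, Eq.~\eqref{mom} gives $\av{a_IR_I^{px}}_L\le\av{m_I}_L$. Therefore
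\[
Z-Z'\le\av{m_I}=R^x|I|\le Z/2,
\]
and \eqref{low} gives $\av{fN_I}\ge cZ$.

Given $w$ and $\mathcal W$, the probability of $N_I>0$ is at most $C\osc_Iw$. Also
\[
\osc_Iw\le|I||G_1-G_0|+2\sum_{K\supsetneq I}a_K|\xi_K|\frac{|I|}{|K|}+2\sup|v_I| .
\]
By \eqref{sup} and \eqref{D},
\[
\av{R_I^{px}\mathbf 1\{N_I>0\}}\le C\av{R_I^{px}D_{I,\Omega}}\le CZ .
\]
H\"older's inequality now yields
\[
\av{N_I^p}\ge\frac{\av{fN_I}^p}{\av{R_I^{px}\mathbf 1\{N_I>0\}}^{p-1}}\ge cZ .
\]
This completes the proof of \eqref{goal} and of Result I.

\emph{7. Dissipation and tails.} Assume the conditions of Result II. The derivatives $\Lambda_K'=\pm2/|K|$ are orthogonal Haar functions. Hence
\begin{gather*}
\frac1R\int_IV'^2dt=\frac{|I|\,l_I^2}{R}+X_I,\\
X_I=\sum_{K\subseteq I\ \rm present}e_K,\qquad e_K=\frac{4a_K^3\xi_K^2}{R_K},
\end{gather*}
where $l_I$ is the slope contributed by $G$ and by the strict ancestors of $I$. Case (ii) of \eqref{sum} gives $\av{X_I}_I\asymp a_I^3$ for active $I$. In particular $\av{\varepsilon}\asymp1$. Minkowski's inequality gives $\av{l_I^4}\le C|I|^{\zeta_4-4}$. So the mean square of the slope term is at most $CR^{-2}|I|^{\zeta_4-2}$.

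A present $K\ne\Omega$ has $R_K>W_K/2$. Consequently
\begin{gather*}
e_K\le8a_{K^+}^3W_K^2\xi_K^2,\\
\av{X_K}_K\le Ca_{K^+}^3(W_K^2+W_K^3).
\end{gather*}
For $K=\Omega$ we have $e_K\le4\xi_K^2$. Expand
\[
X_I^2=\sum_K\big[e_K^2+2e_K(X_{K0}+X_{K1})+2X_{K0}X_{K1}\big]
\]
over present $K\subseteq I$. Given the multipliers of $K$ and its ancestors, $e_K$, $X_{K0}$ and $X_{K1}$ are independent. Each bracket therefore has mean at most $C|K|^{\zeta_6}$. As $\zeta_6>1$, we obtain $\av{X_I^2}\le C|I|^{\zeta_6}$.

Conversely, $\av{X_I^2}\ge c\av{a_I^6\mathbf 1\{I\text{ active}\}}$. If $I$ is not active, then $R_K\le1$ for some $K\supseteq I$. The contribution of this event to $\av{a_I^6}=|I|^{\zeta_6}$ is at most
\[
\sum_{K\supseteq I}\av{a_I^6R_K^{-2}}\le CR^{-2}|I|^{\zeta_4-2},
\]
because $2+\zeta_6-\zeta_4>0$. It follows that
\begin{equation}
\av{\varepsilon_\tau^2}\asymp\tau^{-\mu}\quad\text{for}\quad CR^{-2/(2+\zeta_6-\zeta_4)}\le\tau\le1 .
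\end{equation}
For small $\tau$ in this range the variance has the same order, so $\alpha_\varepsilon=\mu/2$.

By \eqref{sup} with $q_*=6$, $\av{M_\tau^2}\le C$ for $\tau\le1$. Also $M_\tau\ge u(0)^2=(\Gamma+w(t_0))^2$. Thus $M_\tau$ exceeds any fixed number $A$ with probability at least $\Pr(\Gamma>\sqrt A)$. Choosing $A$ larger than the uniform bound on $\av{M_\tau}$ gives $\Var M_\tau\asymp1$, that is, $\alpha_m=0$.

\emph{8. Bounds on the cluster-exponent.} Concavity of $\kappa$ gives $\chi_2=2\kappa(x)-\kappa(2x)\ge\kappa(0)=\zeta_1$, and $\kappa(2x)>1$ gives $\chi_2<1$. This proves \eqref{split}. In Result II, $W$ is not constant, so $\zeta_1>1/3$ and $\alpha_n>1/6$.

For the upper bound put $d(q)=\zeta_q-q/3$. This function is concave, with $d(3)=0$ and $d(6)=-\mu$. Hence
\[
d(1+x)\le\frac{2-x}{3}\mu,\qquad d(1+2x)\ge\frac{2-2x}{2-x}\,d(1+x).
\]
Therefore
\begin{align*}
2\alpha_n-\tfrac13&=2d(1+x)-d(1+2x)\\
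&\le\frac{2d(1+x)}{2-x}\le\frac{2\mu}3,
\end{align*}
which is the upper bound in \eqref{bounds}.

To see sharpness, take two-valued multipliers, with $w_0$ fixed by $\zeta_3=1$, and let $A\to\infty$. First let $W=w_0$ with probability $2^{-\mu}$, and $W=w_0/A$ otherwise. Then $\zeta_q\to q/3+\mu(1-q/3)$ uniformly on $[1,6]$, and $\alpha_n\to1/6+\mu/3$. Next let $W=w_0A$ with probability $(2^\mu-1)A^{-6}$, and $W=w_0$ otherwise. Then $\zeta_6\to2-\mu$, while $\zeta_q\to q/3$ uniformly on $[1,3]$, and $\alpha_n\to1/6$.

\end{document}
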